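\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{dsfont}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\Om{\Omega}
\newcommand\sig{\sigma}
\newcommand\gam{\gamma}
\newcommand\del{\delta}
\newcommand\1{\mathds{1}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\sbt{\subset}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\dotprod}[2]{\langle #1 , #2 \rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\interior}{\operatorname{int}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

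\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\secref}[1]{Section~\ref{#1}}

\begin{document}

\title[Spectrality of surfaces and curves]{Geometric implications of spectrality for surfaces and curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak tiling arguments, which rely on the positivity of the translation measure in a tiling equation, restrict the shape of a domain with an orthogonal basis of exponentials. We obtain geometric restrictions for surfaces and curves. If a compact set in $\R^d$, $d \ge 2$, has finite surface area and separates the space, we prove that its surface measure is not spectral. This applies to the boundary of every polytope and every convex body. If a compact connected set in $\R^2$ has finite positive length, we prove that its arc length measure is spectral if and only if the set is congruent to the graph of a Lipschitz function whose derivative has constant absolute value.
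\end{abstract}

\maketitle

\section{Introduction}

A finite positive measure $\sig$ on $\R^d$ is \emph{spectral} if $L^2(\sig)$ has an orthogonal basis of the form $E(\Lam) = \{e^{2\pi i \dotprod{\lam}{x}}\}_{\lam \in \Lam}$. The case of Lebesgue measure on a domain goes back to Fuglede \cite{Fug74}, and a convex body is now known to be spectral exactly when it tiles by translations \cite{LM22}. Singular continuous measures can be spectral as well \cite{JP98}, and one would like to know for which surfaces and curves the area or length measure has this property. The problem is usually studied together with the following weaker notions.

\begin{definition}
Let $\Lam \sbt \R^d$ be a countable set. The system $E(\Lam)$ is a \emph{frame} in $L^2(\sig)$, with bounds $0 < A \le B < \infty$, if
\begin{equation}
\label{eqFrame}
A \|f\|^2 \le \sum_{\lam \in \Lam} |\ft{f\sig}(\lam)|^2 \le B \|f\|^2, \quad f \in L^2(\sig),
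\end{equation}
where $\ft{f\sig}(\xi) = \int f(x) e^{-2\pi i \dotprod{\xi}{x}} d\sig(x)$. The frame is \emph{tight} if $A = B$.
\end{definition}

An orthogonal basis of exponentials is a tight frame. A frame in $L^2(\sig)$ remains a frame, with the same bounds, when $\sig$ is restricted to a subset.

Frames of exponentials on surfaces were first considered by Lev \cite{Lev18}. Iosevich, Lai, Liu and Wyman \cite{ILLW22} showed that the boundary of a smooth, positively curved convex body has no such frame (see \cite{CL25} for extensions), while the boundary of a polytope always has one. This led to the question whether the boundary of a polytope can be spectral. For unions of two line segments in the plane the spectrality problem was studied in \cite{LLP21}, \cite{ALZ23}, \cite{KW25}, \cite{Lu25}, \cite{Wu26}. Kolountzakis and Lai \cite{KL25} proved that no polygon has a spectral boundary, and began a systematic study of which plane curves are spectral. To our knowledge the question for polytopes has remained open in dimensions $d \ge 3$, as has the description of the spectral curves in the plane.

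Here we settle both problems, with no smoothness assumptions. In \secref{sec2} we prove that a closed surface of finite area in $\R^d$, $d \ge 2$, is never spectral. In \secref{sec3} we prove that the only spectral compact connected sets of finite length in the plane are the ``zigzags'', that is, the rotated graphs of Lipschitz functions $\varphi$ with $|\varphi'|$ constant a.e. Both results hold also for tight frames. \secref{sec4} lists some questions that we could not answer.

The approach shares features with the work of Kolountzakis, Lev and Matolcsi \cite{KLM25} on weak tiling. They extract the geometry of a set $\Om$ from an equation $\1_\Om \ast (\del_0 + \nu) = 1$, in which nothing is known about the measure $\nu$ except that it is positive. The equation makes the Fourier transform of $\del_0 + \nu$ vanish on a certain region. A test function adapted to this region, with a nonnegative Fourier transform, then exhibits a contribution of the unit atom that $\nu$ is unable to cancel.

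We use positivity in a similar way, with the roles of space and frequency exchanged. Parseval's identity is a family of tiling equations for the measure $\del_\Lam = \sum_{\lam \in \Lam} \del_\lam$, which has the form $\del_0 + \nu$ as seen from any of its points. The use of spectral gaps of $\del_\Lam$ for curves is due to \cite{KL25}, where they are obtained from the regularity of the autocorrelation of $\sig$. The new ingredient here is an antisymmetric combination of Parseval identities. It yields tilings at level zero by functions that can be computed exactly, however rough the surface may be.

\section{Closed surfaces}
\label{sec2}

\subsection{}
By a \emph{closed surface} we mean a compact set $\Sigma \sbt \R^d$, $d \ge 2$, of finite $(d-1)$-dimensional Hausdorff measure, whose complement has a bounded connected component $\Om$. The \emph{surface measure} $\sig$ is the restriction of this Hausdorff measure to $\Sigma$. It is singular with respect to the Lebesgue measure, which we denote by $m$.

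The main result of this section says that the two frame bounds must stay a definite distance apart.

\begin{thm}
\label{thmA}
Let $\Sigma$ be a closed surface, and let $\Om$ be a bounded component of its complement, contained in a ball of radius $r$. If $E(\Lam)$ is a frame in $L^2(\sig)$ with bounds $A$ and $B$, then
\begin{equation}
\label{eqMain}
B - A \ge \frac{\pi \, m(\Om)^2}{6 \, r^2 \, \sig(\Sigma)}.
\end{equation}
In particular, $\sig$ has no tight frame of exponentials and is not spectral.
\end{thm}

For convex surfaces we also rule out the weak form of Parseval's identity, in which $\del_\Lam$ is replaced by an arbitrary positive measure.

\begin{thm}
\label{thmB}
Let $\sig$ be the surface measure on the boundary of a convex body $K \sbt \R^d$, $d \ge 2$. There is no positive Borel measure $\mu$ on $\R^d$ such that, for some constant $A>0$,
\begin{equation}
\label{eqWeak}
\int |\ft{f\sig}|^2 \, d\mu = A \|f\|^2, \quad f \in L^2(\sig).
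\end{equation}
\end{thm}

We need one fact from geometric measure theory. An open set whose boundary has finite $(d-1)$-dimensional Hausdorff measure is a set of finite perimeter, and the total variation of the distributional gradient of its indicator function is dominated by the Hausdorff measure on the boundary \cite[Proposition 3.62]{AFP00}. As $\partial \Om \sbt \Sigma$, it follows that
\begin{equation}
\label{eqGrad}
\nabla \1_\Om = h \, \sig,
\end{equation}
where $h$ is an $\R^d$-valued function with $|h| \le 1$ that vanishes off $\partial \Om$. For a unit vector $v$ we write $h_v = \dotprod{h}{v}$, so that $\partial_v \1_\Om = h_v \sig$.

\subsection{Frames and tiling equations}
Let $E(\Lam)$ be a frame in $L^2(\sig)$, where $\sig$ is any nonzero finite positive measure. Multiplying $f$ by an exponential shows that \eqref{eqFrame} holds for every translate of $\Lam$. In particular,
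\begin{equation}
\label{eqBessel}
\sum_{\lam \in \Lam} |\ft{f\sig}(\lam - \xi)|^2 \le B \|f\|^2, \quad \xi \in \R^d.
\end{equation}
Since the norm of a Hermitian form is determined by its diagonal values, we also have
\begin{equation}
\label{eqPolar}
\Big| \sum_{\lam \in \Lam} \ft{f\sig}(\lam - \xi) \, \overline{\ft{g\sig}(\lam - \xi)} - \frac{A+B}{2} \dotprod{f}{g} \Big| \le \frac{B-A}{2} \, \|f\| \, \|g\|
\end{equation}
for all $f, g \in L^2(\sig)$ and $\xi \in \R^d$. When $A = B$ this is a tiling equation.

The next lemma is a weak version of the known fact that $\Lam$ has density zero when $\sig$ is singular, see \cite[Section 2.2]{KL25}.

\begin{lem}
\label{lemHoles}
The set $\Lam$ is locally finite. If $\sig$ is singular, then the function $\xi \mapsto \dist(\xi, \Lam)$ is unbounded.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eqBessel} with $f = 1$, since $|\ft\sig|$ is bounded below near the origin. If the balls $B(\lam, R)$, $\lam \in \Lam$, cover $\R^d$, then
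\[
\int_{\R^d} |\ft\sig(\xi)|^2 d\xi \le \int_{|\xi| \le R} \sum_{\lam \in \Lam} |\ft\sig(\lam - \xi)|^2 d\xi < \infty.
\]
Hence $\sig$ has a density in $L^2(\R^d)$, and so it is not singular.
\end{proof}

\subsection{An antisymmetric identity}
The following computation converts a combination of integrals over the surface into integrals over the domain that it encloses. It requires two orthogonal directions, which is why we need $d \ge 2$.

\begin{lem}
\label{lemId}
Let $v, w$ be orthogonal unit vectors, let $\Phi$ be a smooth real function on $\R^d$ with $\partial_v \Phi = 0$, and put $b = \partial_w \Phi$. Then the functions
\[
f_1 = \Phi h_v, \quad g_1 = h_w, \qquad f_2 = - \Phi h_w, \quad g_2 = h_v
\]
satisfy $\dotprod{f_1}{g_1} + \dotprod{f_2}{g_2} = 0$ in $L^2(\sig)$, and
\begin{equation}
\label{eqId}
\sum_{j=1}^{2} \ft{f_j \sig}(\eta) \, \overline{\ft{g_j \sig}(\eta)} = - 2\pi i \dotprod{\eta}{v} \, \ft{b \1_\Om}(\eta) \, \overline{\ft{\1_\Om}(\eta)}, \quad \eta \in \R^d.
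\end{equation}
\end{lem}

\begin{proof}
The four functions are real and $f_1 g_1 + f_2 g_2 = 0$ pointwise, which gives the first claim. By \eqref{eqGrad} and the product rule,
\[
f_1 \sig = \partial_v (\Phi \1_\Om), \qquad f_2 \sig = b \1_\Om - \partial_w (\Phi \1_\Om).
\]
Write $\eta_v = \dotprod{\eta}{v}$, $\eta_w = \dotprod{\eta}{w}$ and $U = \ft{\Phi \1_\Om}(\eta)$. The left hand side of \eqref{eqId} equals
\[
\Big[ (2\pi i \eta_v U)(-2\pi i \eta_w) + \big( \ft{b\1_\Om}(\eta) - 2\pi i \eta_w U \big)(-2\pi i \eta_v) \Big] \, \overline{\ft{\1_\Om}(\eta)},
\]
and the two terms containing $U$ cancel.
\end{proof}

\subsection{}
For a tight frame, \lemref{lemId} with $b = 1$ shows that the function $\dotprod{\eta}{v} |\ft{\1_\Om}(\eta)|^2$ tiles at level zero. This function is nonnegative on a half-space. We will see that at the edge of a large hole in $\Lam$ there is an atom whose contribution cannot be cancelled.

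\begin{proof}[Proof of \thmref{thmA}]
Translating $\Sigma$ does not change the frame bounds, so we may assume that $\Om \sbt B(0,r)$. Let $p = |\ft{\1_\Om}|^2$. Given a unit vector $v$, choose a unit vector $w$ orthogonal to it, and apply \lemref{lemId} with $\Phi(x) = \dotprod{x}{w}$. Then $b = 1$, and
\[
\|f_1\| \, \|g_1\| + \|f_2\| \, \|g_2\| \le 2r \, \|h_v\| \, \|h_w\| \le r \int |h|^2 d\sig \le r \, \sig(\Sigma).
\]
Combining \eqref{eqPolar} for the pairs $(f_1, g_1)$ and $(f_2, g_2)$ we get
\begin{equation}
\label{eqFirst}
2\pi \, \Big| \sum_{\lam \in \Lam} \dotprod{\lam - \xi}{v} \, p(\lam - \xi) \Big| \le \frac{B-A}{2} \, r \, \sig(\Sigma)
\end{equation}
for every $\xi \in \R^d$ and every unit vector $v$. Next, the Fourier transform of $h \sig$ is $2\pi i \eta \, \ft{\1_\Om}(\eta)$. So if we apply \eqref{eqBessel} to the coordinates of $h$ and add, we obtain
\begin{equation}
\label{eqSecond}
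4\pi^2 \sum_{\lam \in \Lam} |\lam - \xi|^2 \, p(\lam - \xi) \le B \, \sig(\Sigma), \quad \xi \in \R^d.
\end{equation}

Let $\del = 1/(6r)$. By \lemref{lemHoles} there is a point $c \in \R^d$ for which $R = \dist(c, \Lam)$ is as large as we wish, and in particular $R > \del$. Choose $\lam_0 \in \Lam$ with $|\lam_0 - c| = R$, and set
\[
v = (\lam_0 - c)/R, \qquad \xi = \lam_0 - \del v = c + (R - \del) v.
\]
For $x \in \Om$ we have $|2\pi \del \dotprod{v}{x}| \le \pi/3$, hence $|\ft{\1_\Om}(\del v)| \ge \frac12 m(\Om)$. The term of $\lam_0$ in the sum \eqref{eqFirst} therefore satisfies
\[
\del \, p(\del v) \ge \frac{m(\Om)^2}{24 \, r}.
\]
For any $\lam \in \Lam$, the vector $\eta = \lam - \xi$ satisfies $|\eta + (R-\del) v| = |\lam - c| > R - \del$. Squaring gives
\[
\dotprod{\eta}{v} \ge - \frac{|\eta|^2}{2(R-\del)}.
\]
We use this for all the remaining terms, and conclude from \eqref{eqSecond} that
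\[
\sum_{\lam \in \Lam} \dotprod{\lam - \xi}{v} \, p(\lam - \xi) \ge \frac{m(\Om)^2}{24 \, r} - \frac{B \, \sig(\Sigma)}{8\pi^2 (R - \del)}.
\]
Comparing with \eqref{eqFirst} and letting $R \to \infty$ yields \eqref{eqMain}.
\end{proof}

\begin{remark}
The proof only uses that $\sig$ is singular and that \eqref{eqGrad} holds with $h \in L^2(\sig)$, provided that $\sig(\Sigma)$ is replaced by $\int |h|^2 d\sig$. So it applies to the perimeter measure of any bounded set of positive volume and finite perimeter. It also applies to any weighted surface measure $\rho \, \sig$, where $\rho > 0$ and both $\rho$ and $1/\rho$ are in $L^1(\sig)$.
\end{remark}

\subsection{Spectral gaps}
A measure $\mu$ that satisfies \eqref{eqWeak} is translation-bounded, as one sees by taking $f$ to be an exponential. It thus has a distributional Fourier transform, given by $\ft\mu(\psi) = \int \ft\psi \, d\mu$. The support of $\ft\mu$ is symmetric about the origin, since $\mu$ is real.

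The following lemma takes the place of \cite[Theorem 2.4]{KLM25}. Compare also \cite[Theorem 3]{KL25}.

\begin{lem}
\label{lemGap}
Let $\sig$ be a nonzero finite positive measure, and let $\mu$ satisfy \eqref{eqWeak}. Suppose that $W \in L^1(\R^d)$ and that
\[
\ft W = \sum_{j=1}^{2} \ft{f_j \sig} \; \overline{\ft{g_j \sig}}, \qquad \sum_{j=1}^{2} \dotprod{f_j}{g_j} = 0,
\]
where $f_j, g_j \in L^2(\sig)$. If $W$ is equal a.e.\ to a nonzero constant on an open set $U$, then $\ft\mu$ vanishes in $U$.
\end{lem}

\begin{proof}
By polarization and modulation, \eqref{eqWeak} gives $\int \ft W(\eta - \xi) \, d\mu(\eta) = 0$ for every $\xi$. By the Cauchy--Schwarz inequality, $\int |\ft W(\eta - \xi)| \, d\mu(\eta)$ is a bounded function of $\xi$. Let $W = k$ a.e.\ on $U$, and let $\psi \in C_c^\infty(U)$. Then $k \psi = \psi W$, so $k \ft\psi = \ft\psi \ast \ft W$, and Fubini's theorem yields
\[
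k \int \ft\psi \, d\mu = \int \ft\psi(\xi) \Big( \int \ft W(\eta - \xi) \, d\mu(\eta) \Big) d\xi = 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of \thmref{thmB}]
Suppose that $\mu$ satisfies \eqref{eqWeak}, and let $\Om = \interior K$. We first show that $\ft\mu$ vanishes near every nonzero point $z_0$ of the open set $\Om - \Om$.

Put $v = z_0/|z_0|$. For $y \in v^\perp$ such that the line $y + \R v$ meets $\Om$, let $q_-(y)$ and $q_+(y)$ be the points where this line enters and leaves $K$. They depend continuously on $y$. There is such a point $y_0$ for which the chord is longer than $|z_0|$. Hence
\begin{equation}
\label{eqChord}
q_+(y) - z \in \Om, \qquad q_-(y) - z \notin K
\end{equation}
for all $y$ near $y_0$ and all $z$ near $z_0$.

Take a real function $b \in C_c^\infty(v^\perp)$ with integral $1$, supported close to $y_0$, and extend it to $\R^d$ so that it is constant in the direction $v$. Fix a unit vector $w \in v^\perp$ and put $\Phi(x) = \int_{-\infty}^{0} b(x + t w) \, dt$. Then $\partial_v \Phi = 0$ and $\partial_w \Phi = b$, so \lemref{lemId} applies. The right hand side of \eqref{eqId} is the Fourier transform of $W = - (b \, \partial_v \1_\Om) \ast \1_{-\Om}$, which is the bounded, compactly supported function
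\[
W(z) = \int_{v^\perp} b(y) \big[ \1_\Om(q_+(y) - z) - \1_\Om(q_-(y) - z) \big] dy.
\]
By \eqref{eqChord} we have $W = 1$ near $z_0$, so $\ft\mu$ vanishes there by \lemref{lemGap}.

Next, let $R \ge 1$ and let $S$ be the part of $\partial K$ within distance $1/(6R)$ of a fixed boundary point. Then $\sig(S) \ge c R^{1-d}$ with $c>0$ independent of $R$, and $|\ft{\1_S \sig}| \ge \frac12 \sig(S)$ on $B(0,R)$. So \eqref{eqWeak} implies that
\begin{equation}
\label{eqGrowthMu}
\mu(B(0,R)) \le 4A/\sig(S) \le C R^{d-1}.
\end{equation}

Let $\psi \in C_c^\infty(\Om - \Om)$. Fix $\chi \in C_c^\infty(\R^d)$ which equals $1$ near the origin, and put $\psi_R(z) = \psi(z) \chi(Rz)$. By the first step, $\ft\mu(\psi) = \ft\mu(\psi_R)$. On the other hand $|\ft{\psi_R}(\eta)| \le C R^{-d} (1 + |\eta|/R)^{-d}$, and hence \eqref{eqGrowthMu} gives $\ft\mu(\psi_R) = O(1/R)$. Therefore $\int \ft\psi \, d\mu = 0$.

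Finally, let $\psi = \phi \ast \phi$, where $\phi$ is a smooth, even, nonnegative bump function of small support. Then $\ft\psi \ge 0$, and if the support is small enough then $\ft\psi$ is strictly positive on any given ball. So $\mu = 0$, which is incompatible with \eqref{eqWeak}.
\end{proof}

\subsection{A conjecture of Kolountzakis and Lai}
Let $\tilde\sig$ denote the reflection of $\sig$ in the origin. It was conjectured in \cite[Conjecture 1]{KL25} that if $E(\Lam)$ is a tight frame in $L^2(\sig)$, then $\supp(\ft{\del_\Lam})$ meets $\supp(\sig \ast \tilde\sig)$ only at the origin. As explained there, this would imply that a singular measure is not spectral whenever $\supp(\sig \ast \tilde\sig)$ is a neighborhood of the origin.

We point out that both statements are false, so the non-spectrality of closed surfaces cannot be obtained in this way. Let $K$ be the square $|x| + |y| \le 1$. Choose a Borel set $S \sbt [-1,1]$ such that both $S$ and its complement have positive measure in every subinterval. Put $\varphi(x) = 1 - |x|$ on $S$, and $\varphi(x) = |x| - 1$ elsewhere in $[-1,1]$. Let $\sig$ be arc length restricted to the graph of $\varphi$.

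The projection to the $x$-axis is injective on this graph and carries $\sig$ to $\sqrt2 \, dx$. Hence $E(\Lam)$ is an orthogonal basis for $\Lam = \frac12 \Z \times \{0\}$, and $\supp(\ft{\del_\Lam}) = 2\Z \times \R$. But the support of $\sig$ is all of $\partial K$, so that $\supp(\sig \ast \tilde\sig) = 2K$.

\section{Curves in the plane}
\label{sec3}

\subsection{}
We now consider plane curves which need not be closed. The following was proved by Kolountzakis and Lai, who also treated the union of three sides of a square.

\begin{thm}[{\cite[Theorems 1 and 2]{KL25}}]
\label{thmKL}
Arc length has no tight frame of exponentials on any of the following planar sets: a closed polygonal line; three segments issuing from one point in distinct directions; a smooth closed curve of positive curvature with finitely many self-intersections, all of them transverse.
\end{thm}

Our second main result extends this to a complete classification.

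\begin{thm}
\label{thmC}
Let $X \sbt \R^2$ be a compact connected set of finite, positive one-dimensional Hausdorff measure, and let $\sig$ be the restriction of this measure to $X$. The following conditions are equivalent:
\begin{enumerate}
\item $\sig$ is spectral;
\item $L^2(\sig)$ has a tight frame of exponentials;
\item after a rotation, $X$ is the graph of a Lipschitz function $\varphi$ on a compact interval, such that $|\varphi'|$ is constant a.e.
\end{enumerate}
\end{thm}

The implication from (iii) to (i) is the standard projection argument for measures on graphs (cf.\ \cite{Lev18}). The projection to the first coordinate carries $\sig$ injectively to a multiple of the Lebesgue measure on an interval, say of length $\ell$, and so $\Lam = \ell^{-1} \Z \times \{0\}$ gives an orthogonal basis. Clearly (i) implies (ii). It remains to show that (ii) implies (iii).

For the rest of the section we thus assume that $E(\Lam)$ is a tight frame in $L^2(\sig)$ with bound $A$. In other words, $\mu = \del_\Lam$ satisfies \eqref{eqWeak}.

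Two classical facts will be used. A compact connected set of finite length is a Lipschitz image of an interval, so it is locally connected and arcwise connected, see \cite{AO17}. A locally connected continuum with more than one point, which contains no \emph{triod}, is either an arc or a simple closed curve, see \cite[8.40(b)]{Nad92}. Here a triod is a union of three arcs which share one endpoint and are otherwise disjoint.

We parametrize each arc in $X$ by length, as an injective map $\gam : [0,L] \to X$. This identifies $L^2[0,L]$ with a subspace of $L^2(\sig)$. By a \emph{tangent} of $\gam$ we mean a vector $\gam'(s)$, where $s \in (0,L)$ is a Lebesgue point of $\gam'$. Every tangent is a unit vector.

\subsection{Spectral gaps between two tangents}

\begin{lem}
\label{lemCone}
Let $\tau_1, \tau_2$ be linearly independent tangents of an arc $\gam$ in $X$, and let $z_0 = \alpha \tau_1 + \beta \tau_2$ where $\alpha, \beta > 0$. Then there exist an open convex cone $\Gamma$ containing $z_0$, and $\del > 0$, such that $\ft{\del_\Lam}$ vanishes in the set
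\begin{equation}
\label{eqU}
U = \{ z \in \Gamma \cup (-\Gamma) : 0 < |z| < \del \}.
\end{equation}
\end{lem}

\begin{proof}
Write $\tau_j = \gam'(s_j)$, where we may assume that $s_1 < s_2$. Consider the Lipschitz map
\[
\Psi(s,t) = \gam(s) - \gam(t), \qquad (s,t) \in Q = [s_1, L] \times [0, s_2].
\]
Let $\kappa$ be the loop traced by $\Psi$ on the positively oriented boundary of $Q$, and let $W(z)$ be the winding number of $\kappa$ around $z$. The degree formula for Lipschitz maps (see \cite[Chapter 5]{FG95}) says that $W \in L^1(\R^2)$, and that $\int \phi \, W \, dm = \int_Q (\phi \circ \Psi) \det \Psi' \, dm$ for every bounded continuous function $\phi$. Writing $\gam = (\gam_1, \gam_2)$, we get
\[
\ft W(\eta) = \iint_Q e^{-2\pi i \dotprod{\eta}{\gam(s) - \gam(t)}} \big( \gam_2'(s) \gam_1'(t) - \gam_1'(s) \gam_2'(t) \big) \, ds \, dt.
\]
This has the form required in \lemref{lemGap}, with
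\[
f_1 = \gam_2' \1_{[s_1, L]}, \quad g_1 = \gam_1' \1_{[0, s_2]}, \qquad f_2 = - \gam_1' \1_{[s_1, L]}, \quad g_2 = \gam_2' \1_{[0, s_2]},
\]
since again $f_1 g_1 + f_2 g_2 = 0$ pointwise.

We now compute $W$ near the origin. Choose an open convex cone $\Gamma$ containing $z_0$, whose closure meets the lines $\R \tau_1$ and $\R \tau_2$ only at the origin. As $\gam$ is injective, the loop $\kappa$ passes through the origin exactly twice. It does so at the point $(s_1, s_1)$ of $\partial Q$ with velocity $v_1 = \tau_1$, and at the point $(s_2, s_2)$ with velocity $v_2 = -\tau_2$. Let $u_1, u_2$ be the corresponding values of the parameter of $\kappa$, so that
\[
\kappa(u) = (u - u_j)(v_j + e_j(u)), \qquad e_j(u) \to 0 \ \text{ as } u \to u_j.
\]

In a small neighborhood of $u_j$, multiply $e_j$ by a continuous function with values in $[0,1]$, which vanishes near $u_j$ and equals $1$ at the ends of the neighborhood. If the two neighborhoods are small enough, then the linear homotopy from $\kappa$ to the modified loop moves no point through $\Gamma \cup (-\Gamma)$. For small $\del$, neither loop meets the set \eqref{eqU}, and the modified loop meets the disk $|z| < \del$ in just two diameters, traversed in the directions $v_1$ and $v_2$. Hence there is an integer $k$ such that
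\[
W(z) = k + \1_{\{\det(\tau_1, z) > 0\}} + \1_{\{\det(\tau_2, z) < 0\}}, \quad z \in U.
\]

Every $z \in \Gamma$ is a positive combination of $\tau_1$ and $\tau_2$, so the two determinants have opposite signs, and these signs are constant on $\Gamma$. It follows that $W = k$ on one half of $U$, and $W = k+2$ on the other. At least one of these values is nonzero, and by \lemref{lemGap} the distribution $\ft{\del_\Lam}$ vanishes in that half. By symmetry it vanishes in both.
\end{proof}

\subsection{Chains of frequencies}
First we note the standard upper bound
\begin{equation}
\label{eqUpper}
\# (\Lam \cap B(\xi, R)) \le C R, \quad \xi \in \R^2, \ R \ge 1.
\end{equation}
Indeed, let $f$ be the indicator function of an arc in $X$ of length $\ell = c/R$, where $c > 0$ is a small constant. Then $|\ft{f\sig}| \ge \ell/2$ on $B(0,R)$, and \eqref{eqBessel} shows that the number of points is at most $4A/\ell$.

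A single spectral gap gives a matching lower bound around every point of $\Lam$. The proof combines positivity with weak limits of translates, in the manner of Beurling.

\begin{lem}
\label{lemChain}
Suppose that $\ft{\del_\Lam}$ vanishes in a neighborhood of some point $z \neq 0$. Then there is $c > 0$ such that
\begin{equation}
\label{eqLower}
\# (\Lam \cap B(\lam, R)) \ge c R, \quad \lam \in \Lam, \ R > 0.
\end{equation}
\end{lem}

\begin{proof}
We claim that there is $M$ with the following property: every $\lam \in \Lam$ has a successor $\lam' \in \Lam$ such that $|\lam' - \lam| \le M$ and $\dotprod{\lam' - \lam}{z} \ge 1$. By passing repeatedly to successors we then obtain a chain of distinct points with steps at most $M$, and \eqref{eqLower} follows.

If the claim fails, then for each $n$ there is $\lam_n \in \Lam$ that has no successor with $M = n$. By \eqref{eqUpper}, along a subsequence the measures $\del_{\Lam - \lam_n}$ converge vaguely, and also as tempered distributions. The limit has the form $\del_0 + \nu$, where $\nu$ is a positive, translation-bounded measure supported in the half-plane $\{\eta : \dotprod{\eta}{z} \le 1\}$. Translating $\Lam$ does not change the support of $\ft{\del_\Lam}$, so the Fourier transform of $\del_0 + \nu$ also vanishes near $z$.

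Choose $\psi \in C_c^\infty(\R^2)$ with $\ft\psi \ge 0$ and $\ft\psi(0) > 0$, supported in a small disk around the origin. Define
\[
F(t) = \int \ft\psi(\eta) \, e^{-2\pi i t \dotprod{\eta}{z}} \, d(\del_0 + \nu)(\eta).
\]
For real $t$ the integrand is the Fourier transform of $\psi(\cdot - tz)$, so $F(t) = 0$ for all real $t$ near $1$. Due to the location of the support of $\nu$, the function $F$ is analytic in the upper half-plane and continuous up to the real line. By the reflection principle, $F$ vanishes identically. But $F(0) \ge \ft\psi(0) > 0$ since $\nu$ is positive, a contradiction.
\end{proof}

\subsection{Limit directions}
Let $\Theta$ be the closed subset of the unit circle which consists of all the limits of $\lam_n/|\lam_n|$, where $\lam_n \in \Lam$ and $|\lam_n| \to \infty$.

The next proof goes through the convergence of $\sum |\lam|^{-1}$ over a cone. For smooth surfaces of nonvanishing curvature, estimates of this kind are obtained by stationary phase in \cite{ILLW22}, \cite{CL25}. In our setting the estimate comes from the spectral gap.

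\begin{lem}
\label{lemDir}
If $\tau_1, \tau_2$ are linearly independent tangents of an arc in $X$, then $\dotprod{\theta}{\tau_1} \dotprod{\theta}{\tau_2} \ge 0$ for every $\theta \in \Theta$.
\end{lem}

\begin{proof}
Suppose that the product is negative for some $\theta \in \Theta$. Then
\[
z_0 = |\dotprod{\theta}{\tau_2}| \, \tau_1 + |\dotprod{\theta}{\tau_1}| \, \tau_2
\]
is orthogonal to $\theta$. Let $U$ be the set given by \lemref{lemCone} for this $z_0$. Choose an even, nonnegative function $\psi \in C_c^\infty(U)$ which is positive at some point of the line $\theta^\perp = \R z_0$. By Fourier inversion on the line $\R \eta$, the function
\[
G(\eta) := \int_0^\infty \ft\psi(r\eta) \, dr = \frac{1}{2|\eta|} \int_{\eta^\perp} \psi, \qquad \eta \neq 0,
\]
is nonnegative. Moreover, $G(\eta) \ge c_1/|\eta|$ in some open cone containing $\theta$, where $c_1 > 0$.

For $0 < r \le 1$ the function $\psi(z/r)$ is supported in $U$, and so $\sum_{\lam} \ft\psi(r\lam) = 0$. Integrating, we obtain for $0 < \eps < 1$ that
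\begin{equation}
\label{eqInt}
\sum_{\lam \in \Lam} \int_\eps^1 \ft\psi(r\lam) \, dr = 0.
\end{equation}
Since $|\ft\psi(\eta)| \le C \min\{1, |\eta|^{-2}\}$, the integral in \eqref{eqInt} equals
\[
\begin{cases}
O(1), & |\lam| \le 1, \\
G(\lam) + O(\eps) + O(|\lam|^{-2}), & 1 < |\lam| \le 1/\eps, \\
O(\eps^{-1} |\lam|^{-2}), & |\lam| > 1/\eps.
\end{cases}
\]
By \eqref{eqUpper}, the sum of all the error terms is bounded independently of $\eps$. As $G \ge 0$, letting $\eps \to 0$ gives
\begin{equation}
\label{eqConv}
\sum_{\lam \in \Lam, \, |\lam| > 1} G(\lam) < \infty.
\end{equation}

Now take $\lam_n \in \Lam$ with $|\lam_n| \to \infty$ and $\lam_n/|\lam_n| \to \theta$. If $a > 0$ is small and $n$ is large, then $G \ge c_1/(2|\lam_n|)$ on the disk $B(\lam_n, a|\lam_n|)$. By \lemref{lemChain}, this disk contains at least $c a |\lam_n|$ points of $\Lam$. So the tails of the series \eqref{eqConv} do not tend to zero, which is impossible.
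\end{proof}

\subsection{The distribution of the directions}
For $T \ge 2$ consider the measures
\[
\omega_T = \frac{1}{\log T} \sum_{\lam \in \Lam, \ 1 < |\lam| \le T} \frac{1}{|\lam|} \, \del_{\lam/|\lam|}
\]
on the unit circle. Their masses are bounded, by \eqref{eqUpper}. We fix a sequence $T_n \to \infty$ along which they converge weakly to a measure $\omega$. This measure is supported on $\Theta$. Summation by parts shows that $\omega \neq 0$ if \eqref{eqLower} holds. For a unit vector $\tau$ we define
\[
I(\tau) = \int \frac{d\omega(\theta)}{2 \, |\dotprod{\theta}{\tau}|} \in [0, +\infty].
\]

\begin{lem}
\label{lemI}
Let $\tau$ be a tangent of an arc $\gam$ in $X$. Then $I(\tau) \le A$. If no element of $\Theta$ is orthogonal to $\tau$, then $I(\tau) = A$.
\end{lem}

\begin{proof}
Let $\tau = \gam'(s_0)$, where $s_0$ is a Lebesgue point. Fix a nonnegative function $b \in C_c^\infty(-1,1)$ with $\int b^2 = 1$. For small $r > 0$ define $f_r(s) = b((s - s_0)/r)$, viewed as an element of $L^2(\sig)$. Then $\|f_r\|^2 = r$ and $|\ft{f_r \sig}(\lam)| = r \, |H_r(r\lam)|$, where
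\[
H_r(\eta) = \int b(u) \exp \Big( -2\pi i \Big\langle \eta, \frac{\gam(s_0 + ru) - \gam(s_0)}{r} \Big\rangle \Big) du.
\]
As $r \to 0$ we have $H_r(\eta) \to \ft b(\dotprod{\eta}{\tau})$ uniformly on bounded sets.

Fix $N \ge 1$ and put
\[
S_N(r) = r \sum_{|\lam| \le N/r} |\ft b(r \dotprod{\lam}{\tau})|^2, \qquad D_N(r) = \frac1r \sum_{|\lam| > N/r} |\ft{f_r \sig}(\lam)|^2.
\]
By \eqref{eqUpper} the first sum has at most $CN/r$ terms. Hence $S_N$ is bounded on $(0,1]$, and Parseval's identity for $f_r$ gives
\begin{equation}
\label{eqSD}
S_N(r) + D_N(r) = A + o(1), \quad r \to 0.
\end{equation}

We average this in $r$. Let $J_N(\theta) = \int_0^N |\ft b(u \dotprod{\theta}{\tau})|^2 du$. We claim that
\begin{equation}
\label{eqAvg}
\int_{1/T}^{1} S_N(r) \, \frac{dr}{r} = \sum_{1 < |\lam| \le T} \frac{J_N(\lam/|\lam|)}{|\lam|} + O(1), \quad T \to \infty,
\end{equation}
where the implied constant depends on $N$. Indeed, by the substitution $u = r|\lam|$, a point with $N < |\lam| \le T$ contributes $|\lam|^{-1} J_N(\lam/|\lam|) + O(1/T)$ to the left hand side. A point with $T < |\lam| \le NT$ contributes $O(N/T)$, and points farther out contribute nothing. Each of the finitely many points with $|\lam| \le N$ contributes $O(1)$ to either side. So \eqref{eqAvg} follows from \eqref{eqUpper}.

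Dividing \eqref{eqAvg} by $\log T$, letting $T = T_n \to \infty$ and using \eqref{eqSD}, we find that
\begin{equation}
\label{eqTwoSided}
A - \limsup_{r \to 0} D_N(r) \le \int J_N \, d\omega \le A.
\end{equation}
The function $|\ft b|^2$ is even, has integral $1$, and is positive at the origin. Hence $J_N(\theta)$ increases to $1/(2|\dotprod{\theta}{\tau}|)$ as $N \to \infty$, also when this value is infinite. By monotone convergence $\int J_N \, d\omega \to I(\tau)$, and therefore $I(\tau) \le A$.

Now assume that no element of $\Theta$ is orthogonal to $\tau$. Then there is $a > 0$ such that $|\dotprod{\lam}{\tau}| \ge a |\lam|$ for all but finitely many $\lam \in \Lam$. Integration by parts along the arc gives
\[
\ft{f_r' \sig}(\lam) = 2\pi i \int f_r(s) \dotprod{\lam}{\gam'(s)} \, e^{-2\pi i \dotprod{\lam}{\gam(s)}} ds.
\]
Write $\gam' = \tau + (\gam' - \tau)$, and let $g_r$ be the vector-valued function $f_r \, (\gam' - \tau)$. If $r$ is small and $|\lam| > N/r$, it follows that
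\[
a \, |\ft{f_r \sig}(\lam)| \le \frac{r}{2\pi N} \, |\ft{f_r' \sig}(\lam)| + |\ft{g_r \sig}(\lam)|.
\]
We have $\|f_r'\|^2 = O(1/r)$. We also have $\|g_r\|^2 = o(r)$, because $s_0$ is a Lebesgue point of the bounded function $\gam'$. Squaring, summing over $\lam$ and using Parseval's identity once more, we get $D_N(r) \le C/N^2 + o(1)$ with $C$ independent of $N$. Together with \eqref{eqTwoSided} this shows that $I(\tau) = A$.
\end{proof}

\subsection{}
We can now complete the classification.

\begin{proof}[Proof of \thmref{thmC}]
We must show that $X$ satisfies (iii). If $X$ lies on a line then it is a segment, and there is nothing to prove. Otherwise $X$ contains an arc which is not a segment. To see this, take three non-collinear points of $X$ and join the first to each of the others by an arc. If both arcs are segments, then their union is an arc of the required kind.

Such an arc has two linearly independent tangents. Lemmas \ref{lemCone} and \ref{lemChain} then give \eqref{eqLower}, and hence $\omega \neq 0$.

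Let $\gam$ be any arc in $X$. For each tangent $\tau$ of $\gam$ we have $I(\tau) < \infty$, so $\dotprod{\theta}{\tau} \neq 0$ for $\omega$-a.e.\ $\theta$. In view of \lemref{lemDir}, any two linearly independent tangents $\tau, \tau'$ of $\gam$ satisfy
\begin{equation}
\label{eqSign}
\dotprod{\theta}{\tau} \dotprod{\theta}{\tau'} > 0 \quad \text{for $\omega$-a.e.\ $\theta$}.
\end{equation}
If $\gam$ is a segment then it has only one tangent. If it is not, then it cannot have two opposite tangents, as we see by applying \eqref{eqSign} to each of them and to a third tangent independent of both. Thus \eqref{eqSign} holds for any two distinct tangents of $\gam$.

We claim that $\gam$ has at most two tangents. Suppose that it has three. By \eqref{eqSign} they lie in a common open half-plane, so we may number them in such a way that
\[
\tau_3 = \alpha \tau_1 + \beta \tau_2, \qquad \alpha, \beta > 0.
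\]
These are distinct unit vectors, and therefore $\alpha + \beta > 1$. A unit vector $\theta$ orthogonal to $\tau_3$ satisfies $\dotprod{\theta}{\tau_1} \dotprod{\theta}{\tau_2} < 0$, so it is not in $\Theta$ by \lemref{lemDir}. Hence $I(\tau_3) = A$ by \lemref{lemI}.

On the other hand, the Cauchy--Schwarz inequality gives
\[
\frac{1}{\alpha x + \beta y} \le \frac{\alpha/x + \beta/y}{(\alpha + \beta)^2}, \qquad x, y > 0.
\]
We apply it with $x = |\dotprod{\theta}{\tau_1}|$ and $y = |\dotprod{\theta}{\tau_2}|$. By \eqref{eqSign} we have $\alpha x + \beta y = |\dotprod{\theta}{\tau_3}|$ for $\omega$-a.e.\ $\theta$, and so
\[
A = I(\tau_3) \le \frac{\alpha I(\tau_1) + \beta I(\tau_2)}{(\alpha + \beta)^2} \le \frac{A}{\alpha + \beta} < A.
\]
This contradiction proves the claim.

In particular, for any given arc in $X$, the function $x \mapsto \dotprod{\theta}{x}$ is strictly monotone along the arc for $\omega$-a.e.\ $\theta$. As $\omega \neq 0$, one can choose $\theta$ so that this holds on any finite collection of arcs at once.

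Suppose that $X$ contains a triod with center $x_0$, and choose such a $\theta$ for the three arcs formed by pairs of branches. Then $\dotprod{\theta}{x - x_0}$ has opposite signs on every two of the three branches, which is impossible. Neither can $X$ be a simple closed curve. For in that case it is covered by the relative interiors of two arcs, and the point where $\dotprod{\theta}{x}$ is maximal violates strict monotonicity on one of them.

Hence $X$ is itself an arc $\gam$. It is not a segment, so $\gam'$ takes a.e.\ one of two linearly independent values $\tau_1, \tau_2$. After a rotation these are $(\cos t, \pm \sin t)$ with $0 < t < \pi/2$. The first coordinate of $\gam$ then increases at the constant rate $\cos t$. Therefore $X$ is the graph of a Lipschitz function $\varphi$ with $|\varphi'| = \tan t$ a.e.
\end{proof}

\subsection{Some applications}
A tight frame remains tight when the measure is restricted to a subset. So if arc length on a planar set is spectral, then every compact connected subset of positive length must be a zigzag. This recovers \thmref{thmKL}.

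A connected finite union of segments in the plane is spectral if and only if it is a simple polygonal path whose oriented edges point in at most two directions. Their lengths may be arbitrary.

A regular $C^1$ arc is spectral only if it is a segment. In particular, a circular arc has no tight frame of exponentials, although it does have a frame if it is short enough \cite{Lev18}.

\section{Open problems}
\label{sec4}

Our arguments leave the following questions unanswered.

\subsection{}
Let $\gam$ be a rectifiable arc in $\R^d$, $d \ge 3$, parametrized by length. If $\dotprod{\theta}{\gam'} = 1$ a.e.\ for some vector $\theta$, as happens for a helix, then arc length on $\gam$ is spectral. Are these the only spectral compact connected sets of finite length in $\R^d$?

\subsection{}
The boundary of a polytope has a frame of exponentials, but by \thmref{thmA} it has no tight one. Can it have a Riesz basis of exponentials?

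\subsection{}
Does \thmref{thmB} hold for every closed surface? Does \thmref{thmC} remain true if condition (ii) is replaced by the existence of a positive measure $\mu$ satisfying \eqref{eqWeak}?

\begin{thebibliography}{9999999}

\bibitem[ALZ23]{ALZ23}
W.-H. Ai, Z.-Y. Lu, T. Zhou,
The spectrality of symmetric additive measures.
C. R. Math. Acad. Sci. Paris \textbf{361} (2023), 783--793.

\bibitem[AO17]{AO17}
G. Alberti, M. Ottolini,
On the structure of continua with finite length and Go{\l}\k{a}b's semicontinuity theorem.
Nonlinear Anal. \textbf{153} (2017), 35--55.

\bibitem[AFP00]{AFP00}
L. Ambrosio, N. Fusco, D. Pallara,
Functions of bounded variation and free discontinuity problems.
Oxford University Press, 2000.

\bibitem[CL25]{CL25}
X. Chen, B. Liu,
Fourier frames on smooth surfaces with nonvanishing Gaussian curvature.
Preprint, 2025.

\bibitem[FG95]{FG95}
I. Fonseca, W. Gangbo,
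Degree theory in analysis and applications.
Oxford University Press, 1995.

\bibitem[Fug74]{Fug74}
B. Fuglede,
Commuting self-adjoint partial differential operators and a group theoretic problem.
J. Funct. Anal. \textbf{16} (1974), 101--121.

\bibitem[ILLW22]{ILLW22}
A. Iosevich, C.-K. Lai, B. Liu, E. Wyman,
Fourier frames for surface-carried measures.
Int. Math. Res. Not. IMRN 2022, no. 3, 1644--1665.

\bibitem[JP98]{JP98}
P. E. T. Jorgensen, S. Pedersen,
Dense analytic subspaces in fractal $L^2$-spaces.
J. Anal. Math. \textbf{75} (1998), 185--228.

\bibitem[KL25]{KL25}
M. N. Kolountzakis, C.-K. Lai,
Non-spectrality of some piecewise smooth curves and unions of line segments.
Preprint, \texttt{arXiv:2507.00581}.

\bibitem[KLM25]{KLM25}
M. N. Kolountzakis, N. Lev, M. Matolcsi,
Geometric implications of weak tiling.
Preprint, 2025.

\bibitem[KW25]{KW25}
M. N. Kolountzakis, S. Wu,
Spectrality of a measure consisting of two line segments.
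Preprint, 2025.

\bibitem[LLP21]{LLP21}
C.-K. Lai, B. Liu, H. Prince,
Spectral properties of some unions of linear spaces.
J. Funct. Anal. \textbf{280} (2021), Paper No. 108985.

\bibitem[Lev18]{Lev18}
N. Lev,
Fourier frames for singular measures and pure type phenomena.
Proc. Amer. Math. Soc. \textbf{146} (2018), no. 7, 2883--2896.

\bibitem[LM22]{LM22}
N. Lev, M. Matolcsi,
The Fuglede conjecture for convex domains is true in all dimensions.
Acta Math. \textbf{228} (2022), no. 2, 385--420.

\bibitem[Lu25]{Lu25}
Z.-Y. Lu,
Frame bound, spectral gap and plus space.
Preprint, 2025.

\bibitem[Nad92]{Nad92}
S. B. Nadler, Jr.,
Continuum theory: an introduction.
Marcel Dekker, 1992.

\bibitem[Wu26]{Wu26}
S. Wu,
Spectrality of weighted measures on two line segments.
Preprint, \texttt{arXiv:2609.27364}.

\end{thebibliography}
\end{document}
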